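\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\bf #1}: }

\begin{document}

\title{\bf Diagonal hyperbolic systems with large and monotone data:\\
continuous solutions beyond $L\log L$, and non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study diagonal hyperbolic systems on the line with large non-decreasing data. El Hajj and Monneau constructed global continuous solutions when the Jacobian of the velocities is non-negative on the positive cone and the gradient of the data is in $L\log L$. They asked whether these solutions are unique. We weaken their sign condition. We remove the $L\log L$ assumption when the weakened condition is strict, and also for the degenerate systems that model dislocation densities. We then show that it cannot be removed in general: there are data with gradient in $L\log^sL$ for all $s<1$ that have no continuous solution. Finally, we show that uniqueness fails, already for a $(2\times2)$ system with linear velocities and data with gradient in every $L^q$, $q<\infty$.
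\end{abstract}

\noindent{\small{\bf AMS Classification:} 35L45, 35L60, 35A02, 35Q74.\\
{\bf Key words:} Global existence, non-strictly hyperbolic systems, gradient entropy, non-uniqueness, dynamics of dislocation densities.}

\section{Introduction and main results}

\subsection{Setting of the problem}

We consider the Cauchy problem
\begin{equation}\label{sys}
\p_tu^i+\la^i(u)\,\p_xu^i=0\quad\mbox{on }(0,+\infty)\times\R,\quad i=1,\dots,d,\qquad u(0,\cdot)=u_0 .
\end{equation}
The states lie in a compact box $U\subset\R^d$. We write $|\xi|=\sum_i|\xi_i|$ and $\la^i_{,j}=\p\la^i/\p u^j$, and always assume
\[
(H1)\qquad \la\in C^\infty(U;\R^d),\qquad |\la^i(u)|\le M_0,\qquad |\la^i(u)-\la^i(v)|\le M_1|u-v| .
\]
A datum $u_0:\R\to U$ is \emph{admissible} if its components are non-decreasing. A \emph{continuous solution} is a continuous function with values in $U$, non-decreasing in $x$, that satisfies the equations in the sense of distributions. Here $\la^i(u)\p_xu^i$ is the product of a continuous function and a measure.

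For $g\in C^\infty(U;\R^d)$, which we call a \emph{corrector}, we set
\[
Q_g(u,\xi)=\sum_{i,j}\xi_i\xi_j\Big[\la^i_{,j}(u)+\big(\la^j(u)-\la^i(u)\big)g^i_{,j}(u)\Big].
\]
We also set $H(w)=\int_\R|w|\ln(e+|w|)\,dx$. El Hajj and Monneau \cite[Theorem 1.1]{EM1} proved that \eqref{sys} has a global continuous solution under the assumptions
\begin{align*}
(H2)\qquad& Q_0(u,\xi)\ge0\quad\mbox{for all }u\in U,\ \xi\in[0,+\infty)^d,\\
(H3)\qquad& \p_xu_0\in L\log L(\R),\quad\mbox{that is, }\p_xu_0\mbox{ is a function and }H(\p_xu_0)<+\infty .
\end{align*}
We replace $(H2)$ by one of the following conditions:
\begin{align*}
(G)\qquad&\mbox{for some corrector $g$,}\quad Q_g\ge0\ \mbox{ on }U\times[0,+\infty)^d,\\
(G+)\qquad&\mbox{for some corrector $g$,}\quad Q_g>0\ \mbox{ on }U\times\big([0,+\infty)^d\setminus\{0\}\big).
\end{align*}

\subsection{Main results}

The best one could hope for under $(H2)$ is that every continuous admissible datum has a unique global continuous solution. We prove the existence part for two large classes of systems. We then show that, in general, both parts are false.

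\begin{theo}[\bf Global existence under a corrected sign condition]\label{th1}
Assume $(H1)$ and let $u_0$ be admissible.

\noindent{\bf i) Data in $L\log L$.} Under $(G)$ and $(H3)$, problem \eqref{sys} has a continuous solution on $[0,+\infty)\times\R$. For $\delta,h>0$ and $0\le t<t+\delta\le T$, it satisfies
\begin{equation}\label{est}
H(\p_xu(t))\le C,\qquad |u(t+\delta,x+h)-u(t,x)|\le \frac{C}{\ln(1+\frac1\delta)}+\frac{C}{\ln(1+\frac1h)},
\end{equation}
where $C=C(T,\la,g,U,H(\p_xu_0))$.

\noindent{\bf ii) Arbitrary data.} Under $(G+)$, and with no further assumption on $u_0$, there is a continuous solution on $(0,+\infty)\times\R$ such that $u(t)\to u_0$ in $L^1_{loc}$ as $t\to0$ and
\[
H(\p_xu(t))\le C(\la,g,U)\,\ln(2+1/t)\qquad\mbox{for all }t>0 .
\]
If $u_0$ is continuous, then $u$ is continuous up to $t=0$.
\end{theo}

The case $g=0$ of (i) is the existence and continuity theorem of \cite{EM1}. The estimate stated there also contains the term $\iint Q_0(u,\p_xu)$. We bound $\iint Q_g$ for the viscous approximations. This bound passes to the limit by lower semicontinuity when $Q_g(u,\cdot)\ge0$ on all of $\R^d$, which is the case covered by the square-root argument of \cite{EM1}.

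The motivation of \cite{EM1} is a model of dislocation densities. In it $\la(u)=Au$, where
$A=\left(\begin{smallmatrix}B&-B\\-B&B\end{smallmatrix}\right)$ is symmetric and non-negative. This model is degenerate. Any datum of the form $(v,v)$ is stationary, so jumps can persist and (ii) cannot apply. Assumption $(H3)$ can nevertheless be dropped.

\begin{theo}[\bf Dislocation densities with arbitrary data]\label{th2}
Let $\la(u)=Au$, where $A$ is any symmetric non-negative definite matrix, and let $u_0$ be admissible. Then \eqref{sys} has a distributional solution $u\in C([0,+\infty);L^1_{loc})$, with values in $U$ and non-decreasing in $x$, such that:

\noindent{\bf i)} the velocity $Au$ has a continuous representative on $(0,+\infty)\times\R$;

\noindent{\bf ii)} for every $x$, the jump $t\mapsto|u(t,x+)-u(t,x-)|$ is non-increasing on $[0,+\infty)$.

\noindent In particular, every continuous admissible datum has a global continuous solution.
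\end{theo}

The variant $\mu^i\p_tu^i+(Au)^i\p_xu^i=0$ with $\mu^i>0$, also derived in \cite{EM1}, reduces to this case in the unknowns $\mu^iu^i$.

\begin{theo}[\bf Sharpness of $L\log L$]\label{th3}
There are a $(3\times3)$ system satisfying $(H1)$ and $(H2)$, and an absolutely continuous admissible datum with
\[
\int_\R|\p_xu_0|\ln^s(e+|\p_xu_0|)<+\infty\ \mbox{ for all }0\le s<1,\qquad |u_0(x+h)-u_0(x)|\le\frac{C}{\ln(1+\frac1h)},
\]
such that \eqref{sys} has no continuous solution on any time interval $[0,T]$, $T>0$.
\end{theo}

The last result gives a negative answer to the open question of \cite[Section 1.2]{EM1}.

\begin{theo}[\bf Non-uniqueness]\label{th4}
For $0\le\theta<1$, let $\la(u)=(\theta u^1+u^2,\ u^1+\theta u^2)$ on $U=[0,1]\times[-1,0]$. This system satisfies $(H2)$, strictly if $\theta>0$.

\noindent{\bf i)} If $\theta=0$, there is an admissible datum, with $\p_xu_0\in L^q(\R)$ for all $1\le q<\infty$, that has a continuum of global continuous solutions.

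\noindent{\bf ii)} If $0<\theta<1$, there is an admissible datum satisfying $(H3)$ that has at least two global continuous solutions.

\noindent All these solutions satisfy \eqref{est} and the gradient entropy estimate of \cite{EM1}:
\begin{equation}\label{ent}
\int_\R\sum_if(\p_xu^i(t))+\int_0^t\!\!\int_\R Q_0(u,\p_xu)\le\int_\R\sum_if(\p_xu_0^i)+Ct,
\end{equation}
where $f(w)=w\ln w+1/e$ for $w\ge1/e$ and $f(w)=0$ otherwise.
\end{theo}

For $\theta=0$, Lipschitz data have a unique Lipschitz solution \cite{EM2}. The range $\theta<1$ ends exactly where the matrix becomes non-negative definite, so the following is not settled here.

\medskip\noindent{\bf Open question:} Is the solution of Theorem \ref{th2} unique when $u_0$ is continuous?\medskip

\noindent We also leave open whether a given family of viscous approximations can have two limits, and whether Theorem \ref{th3} has an analogue for $d=2$.

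\subsection{Application to systems violating $(H2)$}

A vector $\xi\in[0,+\infty)^d\setminus\{0\}$ is \emph{resonant} at $u$ if $\la^i(u)=\la^j(u)$ whenever $\xi_i\xi_j>0$. On such vectors $Q_g=Q_0$ for every $g$. For two natural classes of systems, they are the only vectors that matter.

\begin{cor}[\bf The sign is only needed at resonances]\label{cor}
Assume $(H1)$.

\noindent{\bf i)} Suppose that the indices split into ordered groups, with $\la^i<\la^j$ on $U$ whenever the group of $i$ precedes that of $j$. If $Q_0(u,\xi)\ge0$ for all $\xi\ge0$ supported in a single group, then $(G)$ holds.

\noindent{\bf ii)} Suppose that $d=2$, or that $\la=\nabla V$. If $Q_0(u,\xi)>0$ whenever $\xi$ is resonant at $u$, then $(G+)$ holds. Hence every continuous admissible datum has a global continuous solution.

\noindent{\bf iii)} Suppose that $\la=\nabla V$, and that $Q_0(u,\xi)<0$ for some $\xi$ resonant at an interior point $u$ of $U$. Then some smooth admissible datum has no global continuous solution.
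\end{cor}

For gradient systems the criterion is thus sharp, up to the case of equality. As an example of (ii), take $\la=(u^1-(u^2)^3,\ u^2-(u^1)^3)$ on $[-\frac12,\frac12]\times[-1,1]$. The velocities cross on the diagonal, where $Q_0$ is positive definite, and $(H2)$ fails at $(0,1)$.

\subsection{A brief review of some related literature}

Smooth monotone solutions of strictly hyperbolic diagonal systems go back to Lax \cite{Lax} for $d=2$ and to Serre \cite{Serre} for rich systems. Our corrector plays the role of their integrating factors, and of the interaction potential of Glimm \cite{Glimm}. The gradient entropy and the viscous scheme used for Theorem \ref{th1} come from \cite{EM1}.

In \cite{EM2}, El Hajj and Monneau proved existence and uniqueness of continuous solutions in the strictly hyperbolic case, and of Lipschitz solutions in some other cases. Monasse and Monneau \cite{MM} obtained a convergent scheme under $(H2)$ and $(H3)$. Jourdain and Reygner \cite{JR} treated arbitrary monotone data, including the continuity of solutions, but under uniform strict hyperbolicity. Without strict hyperbolicity, Al Zohbi, El Hajj and Jazar \cite{AEJ} obtained solutions for $BV$ data in a weak, discontinuous viscosity sense.

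The case $A=\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ of the dislocation model has a comparison principle and a convex energy. See El Hajj and Forcadel \cite{EF} for Lipschitz data, and Carrillo et al.\ \cite{CDEFS} for measure data and persistent atoms. Neither property is available for general $A$. We use instead the finite length of sequences of projections, due to G\"unt\"urk and Thao \cite{GT}; see also Meshulam \cite{Mes}.

Chen, Vasseur and Yu \cite{CVY} constructed non-unique continuous weak solutions of some strictly hyperbolic conservation laws by convex integration. The solutions in Theorem \ref{th4} are monotone and explicit. For $\theta=0$ the system is the Chaplygin gas written in Riemann invariants, and we use its classical hodograph representation.

\subsection{Organization of the paper}

Section \ref{s2} contains the entropy estimate for the viscous system. In Section \ref{s3} we prove Theorem \ref{th1} and Corollary \ref{cor}. Section \ref{s4} is devoted to Theorem \ref{th2}, and Section \ref{s5} to Theorems \ref{th3} and \ref{th4}.

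\section{The approximated system and $\e$-uniform estimates}\label{s2}

Let $u_0$ be admissible and satisfy $(H3)$. We freeze $u_0$ outside $[-1/\e,1/\e]$ and mollify at scale $\e$. This gives $u_0^\e$ with $\p_xu_0^\e\in C_c^\infty$ and, by Jensen's inequality, $H(\p_xu_0^\e)\le H(\p_xu_0)$. By \cite[Theorem 2.2]{EM1} and the maximum principle, the problem
\begin{equation}\label{visc}
\p_tu^{\e,i}+\la^i(u^\e)\p_xu^{\e,i}=\e\,\p_{xx}u^{\e,i},\qquad u^\e(0,\cdot)=u_0^\e,
\end{equation}
has a global smooth solution, with values in $U$ and non-decreasing in $x$. The gradient $w=\p_xu^\e\ge0$ solves the linear equations $\p_tw^i+\p_x(\la^iw^i)=\e\p_{xx}w^i$. It therefore decays rapidly in $x$ together with its derivatives, which justifies the integrations by parts below. Moreover $\int|w|\le M$, where $M$ is $1$ plus the sum of the side lengths of $U$.

Splitting the integral at $|w|=r^{-1/2}$ gives, for any interval $I$ of length $r<1$,
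\begin{equation}\label{mod}
\int_I|w|\le\sqrt r+\frac{2H(w)}{\ln(1/r)} .
\end{equation}
Let $\Phi(w)=w^2/2$ on $[0,1]$ and $\Phi(w)=w\ln w+1/2$ on $[1,+\infty)$. The corrected entropy is
\[
S(t)=\int_\R\sum_i\big(\Phi(w^i)+g^i(u^\e)w^i\big)\,dx .
\]
In this section $C$ depends only on $\la,g,U$. We have $S\le H(w)+C$ and $H(w)\le CS+C$.

\begin{pro}[\bf Corrected gradient entropy inequality]\label{pro}
Assume $(H1)$, $(G)$ and $(H3)$. For every $T>0$ there is $\e_0>0$ such that, for $\e\le\e_0$ and $t\le T$,
\begin{equation}\label{dS}
S'(t)+\int_\R Q_g(u^\e,w)\le C,\qquad H(w(t))\le E:=C\big(1+T+H(\p_xu_0)\big).
\end{equation}
\end{pro}

\begin{proof}
\step{Step 1 (Entropy balance)}
Set $\psi(w)=w\Phi'(w)-\Phi(w)$, so that $|\psi(w)-w|\le1/2$. Integrating by parts, we get
\begin{align*}
\frac d{dt}\int\Phi(w^i)&=-\int\psi(w^i)\,\p_x(\la^i(u^\e))-\e\int\Phi''(w^i)(\p_xw^i)^2,\\
\frac d{dt}\int g^i(u^\e)w^i&=\int\sum_jg^i_{,j}\Big[(\la^i-\la^j)w^iw^j+\e\big(w^i\p_xw^j-w^j\p_xw^i\big)\Big].
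\end{align*}
Let $p=1+|w|$ and $D=\int|\p_xw|^2/p$. We have $\Phi''(w^i)\ge1/p$ and $\int|\p_x(\la^i(u^\e))|\le M_1M$. Young's inequality then gives
\begin{equation}\label{bal}
S'+\int Q_g\le C-\frac{\e}{2d}D+C\e\int p|w|^2 .
\end{equation}

\step{Step 2 (The cubic term)}
Let $0<r\le\eta<1$. Suppose that, at a given time,
\begin{equation}\label{small}
\int_I|w|\le\eta\quad\mbox{for every interval $I$ of length $r$.}
\end{equation}
Let $D_I=\int_I|\p_xw|^2/p$. Since $\int_Ip\le2\eta$, we have $\sup_Ip\le2\eta/r+(2\eta D_I)^{1/2}$. Hence
\[
\int_Ip|w|^2\le 8r^{-2}\int_I|w|+4\eta^2D_I .
\]
Summing over a partition of $\R$ gives $\int p|w|^2\le8Mr^{-2}+4\eta^2D$. We fix $\eta=\eta(\la,g,U)$ so small that the last term is absorbed in \eqref{bal}. If $\e\le r^2$, the first inequality in \eqref{dS} follows, with $C$ independent of $r$.

\step{Step 3 (Continuation)}
As long as \eqref{small} holds and $t\le T$, Step 2 and $(G)$ give $H(w(t))\le E$. Choose $r\le\eta$ with $\sqrt r+2E/\ln(1/r)\le\eta/2$, and set $\e_0=r^2$. By \eqref{mod}, condition \eqref{small} then holds with $\eta/2$ in place of $\eta$, and the same is true at $t=0$. By continuity in time, \eqref{small} holds on all of $[0,T]$.
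\end{proof}

\section{Passage to the limit and proof of Theorem \ref{th1}}\label{s3}

\subsection{Preliminary results}

\begin{lem}[\bf Characteristics]\label{char}
Let $u$ be a continuous solution on $[0,T]\times\R$. For every $(t,x)$ and $i$, there is $\gamma\in C^1([0,t])$ with $\gamma(t)=x$ and $\gamma'(s)=\la^i(u(s,\gamma(s)))$, along which $u^i$ is constant. In particular,
\begin{equation}\label{speed}
u^i(t,x-M_0s)\le u^i(t+s,x)\le u^i(t,x+M_0s)\qquad\mbox{for }s\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Let $c=\la^i(u)$ and $v_\e=u^i*\rho_\e+\e x$, where $\rho_\e\ge0$ is a mollifier in $x$ supported in $[-\e,\e]$. Then $v_\e$ is $C^1$, with $\p_tv_\e=-(c\,\p_xu^i)*\rho_\e$. The function $c_\e=(\e c-\p_tv_\e)/\p_xv_\e$ is continuous, and is an average of $c(t,\cdot)$ over $[x-\e,x+\e]$. So $c_\e\to c$ locally uniformly. By Peano's theorem, $c_\e$ has an integral curve through $(t,x)$. Along it, the derivative of $v_\e$ is $\e c$. We conclude with Ascoli's theorem.
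\end{proof}

\begin{lem}[\bf Weak--strong uniqueness]\label{ws}
Let $\Omega=\{0\le t\le T,\ \ell_-(t)\le x\le\ell_+(t)\}$, where $\ell_-<\ell_+$ are $C^1$. Let $u$ be a continuous solution on $[0,T]\times\R$, and let $\bar u\in C^1(\Omega;U)$ be a solution equal to $u$ at $t=0$. Suppose that, for each $i$, either $u^i=\bar u^i$ in $\Omega$, or
\[
\la^i(\bar u)<\ell_-'\ \mbox{ on }x=\ell_-(t)\qquad\mbox{and}\qquad \la^i(\bar u)>\ell_+'\ \mbox{ on }x=\ell_+(t).
\]
Then $u=\bar u$ in $\Omega$.
\end{lem}

\begin{proof}
Let $\Delta(t)$ be the maximum of $|u-\bar u|$ on the section of $\Omega$ at time $t$. Suppose that $\Delta=0$ on $[0,t^*]$, with $t^*<T$. The strict inequalities then hold for $\la^i(u)$ slightly beyond $t^*$, so the backward characteristics of Lemma \ref{char} stay in $\Omega$. Along them, $u^i$ is constant and $\bar u^i$ has derivative $(\la^i(u)-\la^i(\bar u))\p_x\bar u^i$. Thus $\Delta(t)\le C\int_0^t\Delta$, and $\Delta=0$ slightly beyond $t^*$.
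\end{proof}

\subsection{Proof of Theorem \ref{th1}}

\step{Step 1 (Proof of (i))}
By \eqref{dS} and \eqref{mod}, the functions $u^\e$ have a common modulus of continuity in $x$ on $[0,T]$. By \eqref{visc}, their mollifications in $x$ at any fixed scale are uniformly Lipschitz in $t$. Hence a subsequence converges locally uniformly on $[0,+\infty)\times\R$ to some $u$. Then $\la(u^\e)$ converges locally uniformly and $\p_xu^\e$ converges weakly as measures, so $u$ is a continuous solution. The bound on $H$ passes to the limit because the integrand is convex and superlinear. The modulus in \eqref{est} follows from \eqref{mod} and \eqref{speed}.

\step{Step 2 (Proof of (ii))}
Approximate $u_0$ in $L^1_{loc}$ by admissible data $u_0^n$ satisfying $(H3)$. Choose $\e_n\to0$ so that Proposition \ref{pro} applies to $u_0^n$ on $[0,n]$. By $(G+)$ and compactness, $Q_g(u,w)\ge c|w|^2$ for $w\ge0$. Jensen's inequality gives
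\[
H(w)\le M\ln\Big(e+\frac1M\int|w|^2\Big).
\]
Hence $S'\le C-c'e^{S/M}$, with constants independent of $n$. The function $y=e^{-S/M}>0$ satisfies $My'\ge c'-Cy$. Therefore $y(t)\ge\frac{c'}C(1-e^{-Ct/M})$, and $H(w(t))\le C\ln(2+1/t)$.

We pass to the limit for $t>0$ as in Step 1. The Lipschitz bound on the mollifications holds down to $t=0$. So $u(t)\to u_0$ in the sense of distributions and, by monotonicity, in $L^1_{loc}$. The convergence is locally uniform if $u_0$ is continuous. \qed

\subsection{Proof of Corollary \ref{cor}}

For (i), let $g^i$ be $K$ times the sum of the $u^j$ over the groups that follow the group of $i$. For each such pair $(i,j)$, this adds $K(\la^j-\la^i)\xi_i\xi_j$ to $Q_0$. These terms dominate the cross terms between groups when $K$ is large.

For (ii), let $P=\sum_{i<j}(\la^i-\la^j)^2\xi_i\xi_j$. If $d=2$, take $g^2=0$ and $g^1_{,2}=K(\la^2-\la^1)$. If $\la=\nabla V$, take $g^i=KV$ for all $i$. In both cases $Q_g=Q_0+KP$. On the compact set $U\times\{\xi\ge0,\ |\xi|=1\}$, we have $P\ge0$, and $Q_0>0$ wherever $P=0$. So $Q_g>0$ for $K$ large.

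For (iii), let $I$ be a minimal subset of the support of $\xi$ such that $Q_0(u,\cdot)$ takes a negative value on the simplex with vertices $e_i$, $i\in I$. A minimizer $\zeta$ on this simplex lies in its relative interior. Hence $(D\la(u)\zeta)^i=Q_0(u,\zeta)<0$ for $i\in I$. Moreover $Q_0(u,\cdot)$ is positive definite on the directions of the simplex, since a null direction would carry $\zeta$ to the boundary without changing the value.

The implicit function theorem now gives a smooth curve $\Gamma(\sigma)$ through $u$, with tangent $\zeta$ at $u$. Along it only the components in $I$ vary, and the $\la^i$, $i\in I$, have a common value $s(\sigma)$. Near $u$, the curve is non-decreasing and $s'<0$. Choose a smooth non-decreasing $\sigma(y)$, constant for large $|y|$, such that $(s\circ\sigma)'\ge-1$ with equality on an interval. The simple wave $\bar u(t,y+ts(\sigma(y)))=\Gamma(\sigma(y))$ is smooth for $t<1$ and forms a jump at $t=1$. By Lemma \ref{ws}, any continuous solution with the same datum equals $\bar u$ for $t<1$. \qed

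\section{Dislocation densities: proof of Theorem \ref{th2}}\label{s4}

Here $\la(u)=Au=\nabla V(u)$, with $V(u)=\frac12u\cdot Au\ge0$. If $A_{ii}=0$, the component $u^i$ is stationary and acts on no other component. So we may assume $A_{ii}>0$ for all $i$.

We call a global continuous solution \emph{regular} if it belongs to $W^{1,1}_{loc}$, and we write $w=\p_xu$. Theorem \ref{th1}(i) provides regular solutions. Along almost every line $dx/dt=\sigma$ through a given point, and along almost every vertical line (with $\sigma=0$), they satisfy
\begin{equation}\label{ray}
\frac d{dt}\Big(V(u)-\sigma\sum_iu^i\Big)=-\sum_i(\la^i-\sigma)^2w^i .
\end{equation}
In particular, $V(u(t,x))$ is non-increasing in $t$ for every $x$.

The idea of the proof is that, for a resonant family of components, the flux of the total density is the gradient of a non-negative energy. This energy vanishes at a jump, so mass can only leave the jump. The work consists in controlling the other components, and the times at which the resonant family changes.

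\subsection{Variation along vertical lines}

For a set of indices $I$ with complement $J$, we denote by $u_I$, $u_J$, $\la_I$ the corresponding subvectors. We set
\[
W_I(u)=V(u)-\min\{V(u+\zeta):\zeta_J=0\}.
\]
The minimum depends only on $u_J$. So $W_I$ is a non-negative quadratic form, which vanishes exactly when $\la_I(u)=0$. It is thus a function of $\la_I$, and
\begin{equation}\label{W}
C^{-1}|\la_I|^2\le W_I\le C|\la_I|^2,\qquad|\nabla W_I|\le C|\la_I|,\qquad\p_{u^i}W_I=\la^i\ \mbox{ for }i\in I .
\end{equation}

\begin{lem}[\bf Bounded variation in time]\label{tv}
There is $C=C(A)$ such that every regular solution satisfies, for every $I$, almost every $x$ and all $s<t$,
\[
|\la_I(u(t,x))|+\int_s^t|\p_tu_I(\tau,x)|\,d\tau\le C|\la_I(u(s,x))|+C\int_s^t|\p_tu_J(\tau,x)|\,d\tau .
\]
\end{lem}

\begin{proof}
Let $\pi_iu=u-\la^i(u)e_i/A_{ii}$. For $i\in I$, this linear map lowers $W_I$ by exactly $\la^i(u)^2/(2A_{ii})$. Let $N_I(u)$ be the supremum of the lengths $\sum_k|u_k-u_{k-1}|$ over all finite sequences with $u_0=u$, $u_k=\pi_{i_k}u_{k-1}$ and $i_k\in I$.

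\step{Step 1 (Finite length)}
We claim that $N_I\le CW_I^{1/2}$. This is a case of the theorem of \cite{GT}, and we recall a proof. We show at the same time, by induction on $|I|$, that a product of the $\pi_i$, $i\in I$, which uses every index of $I$ multiplies $W_I$ by at most some $\theta_I<1$. Both claims are trivial for $I=\emptyset$.

It suffices to consider a product $\pi_i\Pi$, where $\Pi$ uses exactly the indices of $I'=I\setminus\{i\}$. Let $\delta=W_I(u)-W_I(\pi_i\Pi u)$. Since $\Pi$ lowers $W_I$ and $W_{I'}$ by the same amount, the induction hypothesis gives $W_{I'}(\Pi u)\le W_{I'}(u)\le C\delta$. Also $\la^i(\Pi u)^2\le C\delta$. By \eqref{W}, $W_I(u)\le W_I(\Pi u)+\delta\le C\delta$, which is the contraction property.

Now cut any sequence into shortest consecutive blocks that use every index, followed by a remainder. Without its last step, each block uses a proper subset of $I$, and so does the remainder. By induction, each piece has length at most $C$ times the value of $W_I^{1/2}$ at its start. These values decay geometrically, which proves the claim.

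\step{Step 2 (A Lyapunov function)}
As a supremum of seminorms, $N_I$ is a seminorm. For $i\in I$ it satisfies $N_I(u)\ge N_I(\pi_iu)+|\la^i(u)|/A_{ii}$. In particular, it is comparable to $|\la_I|$. By convexity, its directional derivative satisfies $N_I'(u;\pi_iu-u)\le-|\la^i|/A_{ii}$ for $i\in I$. The equation reads $(\p_tu^i)e_i=w^iA_{ii}(\pi_iu-u)$, with $w^i\ge0$. Since $N_I'(u;\cdot)$ is sublinear, we get $\p_tN_I(u)\le-|\p_tu_I|+C|\p_tu_J|$. It remains to integrate in time.
\end{proof}

\subsection{Continuity of the velocity}

\begin{lem}[\bf Rigidity of focusing waves]\label{rig}
For $\e,L>0$ there is $\delta>0$ with the following property. Let $v:[a,b]\to U$ be non-decreasing and absolutely continuous, and let $\sigma:[a,b]\to[-L,L]$ be non-increasing. If $\sum_i\int_a^b(\la^i(v)-\sigma)^2dv^i\le\delta$, then
\[
\sup_{[a,b]}|\la(v)-\la(v(a))|\le\e,\qquad\sum_i|\la^i(v(a))|\,\big(v^i(b)-v^i(a)\big)\le\e .
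\]
\end{lem}

\begin{proof}
Otherwise there are counterexamples $(v_n,\sigma_n)$ with $\delta_n\to0$. Parametrize them on $[0,1]$ proportionally to arc length. Along a subsequence, $v_n\to v$ uniformly, $v_n'\to v'$ weakly-$\star$ in $L^\infty$, and $\sigma_n\to\sigma$ pointwise. Then $\la^i(v)=\sigma$ almost everywhere on $\{(v^i)'>0\}$.

Two functions that are differentiable almost everywhere have the same derivative at almost every point where they coincide. So $(Av')^i=\sigma'\le0$ almost everywhere on this set. Thus $v'\cdot Av'\le0$, whence $Av'=0$ and $\la(v)$ is constant. Moreover $\sigma|v'|=v'\cdot Av=v\cdot Av'=0$, so $\la^i(v)(v^i)'=0$ almost everywhere. Both quantities in the statement therefore tend to $0$ along the subsequence, a contradiction.
\end{proof}

\begin{lem}[\bf Equicontinuity]\label{equi}
For $\e,\tau>0$ there is $\rho>0$ with the following property. For every regular solution and every $(t_0,x_0)$ with $t_0\ge\tau$, the oscillations on the square $|t-t_0|,|x-x_0|\le\rho$ satisfy
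\[
\operatorname{osc}\la(u)\le\e,\qquad|\la^j(u(t_0,x_0))|\operatorname{osc}u^j\le\e\quad\mbox{for all }j .
\]
\end{lem}

\begin{proof}
Let $L=1+2M_0$. Integrate \eqref{ray} along the backward rays from $(t_0,x_0)$, and then over $|\sigma|\le L$. This gives
\[
\int_0^\tau\mathcal E(s)\frac{ds}s\le C,\qquad\mathcal E(s)=\int_{|x-x_0|\le Ls}\sum_i\Big(\la^i-\frac{x_0-x}s\Big)^2w^i(t_0-s,x)\,dx .
\]
Given $\e'\in(0,1)$, take $\delta$ from Lemma \ref{rig}. There is $s\in[\tau e^{-2C/\delta},\tau]$ such that $u(t_0-s,\cdot)$ is absolutely continuous and $\mathcal E(s)\le\delta$. Set $u^\pm=u(t_0-s,x_0\pm Ls)$.

Let $|t-t_0|,|x-x_0|\le s$. By \eqref{speed}, $u^-\le u(t,x)\le u^+$ componentwise. For every $v$ in this range, Lemma \ref{rig} gives
\[
|V(v)-V(u^-)-V(v-u^-)|=|\la(u^-)\cdot(v-u^-)|\le\e' .
\]
It also gives $V(u(t_0-s,x)-u^-)\le C\e'$. Since $V(u(t,x))\le V(u(t_0-s,x))$, we deduce $V(u(t,x)-u^-)\le C\e'$. Hence $|\la(u(t,x))-\la(u^-)|\le C\sqrt{\e'}$. Together with $|\la^j(u^-)|(u^{+,j}-u^{-,j})\le\e'$, this proves both estimates when $\e'$ is small.
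\end{proof}

\subsection{Proof of Theorem \ref{th2}}

\step{Step 1 (Construction)}
Let $u^n$ be regular solutions whose data tend to $u_0$ in $L^1_{loc}$. They are monotone in $x$ and uniformly Lipschitz in time with values in $L^1$. So a subsequence converges to some $u$ in $C([0,T];L^1_{loc})$ for every $T$. By Lemma \ref{equi}, we may assume that $Au^n\to\Lambda$ locally uniformly for $t>0$, and that $u^{n,j}$ converges locally uniformly on $\{\Lambda^j\ne0\}$. Thus $u$ solves \eqref{sys} with the continuous velocity $\Lambda=Au$, and $u^j$ is continuous on $\{\Lambda^j\ne0\}$. This proves (i).

For (ii) we may take $x=0$. Let $m(t)=|u(t,0+)-u(t,0-)|$ and $\phi_r(x)=(1-|x|/r)_+^2$. As $r\downarrow0$, the continuous functions $t\mapsto\sum_i\int\phi_r\,du^i(t)$ decrease to $m$. Hence $m$ is upper semicontinuous on $[0,+\infty)$, and it suffices to show that $m$ is non-increasing near every $t_0>0$.

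We argue by induction on the size of $I=\{i:\Lambda^i(t_0,0)=0\}$. If $I$ is empty, then $m=0$ near $t_0$.

\step{Step 2 (Three local inequalities)}
Choose a compact interval $\mathcal T$ centred at $t_0$, and a rectangular neighbourhood of $\mathcal T\times\{0\}$ on which $|\la^j(u^n)|\ge\eta>0$ for $j\in J$ and $n$ large. From now on $C$ may depend on $\eta$. In this neighbourhood, for $j\in J$, the function $u^{n,j}$ is monotone in $t$ and $\p_xu^{n,j}\le|\p_tu^{n,j}|/\eta$. Therefore
\[
\nu([s,t])=|u_J(t,0)-u_J(s,0)|
\]
defines a finite measure without atoms. For $r$ small, $h=r/\eta$ and $|x|\le r$, the value $u^j(t,x)$ lies between $u^j(t-h,0)$ and $u^j(t+h,0)$. Consequently $|u_J(t,x)-u_J(s,x)|\le\nu([s-h,t+h])$.

Let $m_r(t)=\sum_{i\in I}\int\phi_r\,du^i(t)$, which tends to $m(t)$ on $\mathcal T$ as $r\to0$. Let $z(t)=\Lambda_I(t,0)$, and let $W(t,x)$ be the value of $W_I$ at $\Lambda_I(t,x)$. A bar denotes the mean over $|x|\le r$. We claim that, for $s<t$ in $\mathcal T$,
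\begin{align}
m_r(t)-m_r(s)&\le\frac4r\int_s^t\big(W(\tau,0)-\overline W(\tau)\big)d\tau+C\sup_{[s,t]\times[-r,r]}|\Lambda_I|\ \overline{|u_J(t)-u_J(s)|},\label{A}\\
m_r(t)-m_r(s)&\le C\,\overline{|\Lambda_I|}(s)+C\nu([s-h,t+h]),\label{B}\\
|z(t)|&\le C|z(s)|+C\nu([s,t]).\label{C}
\end{align}
For the regular solution $u^n$, the derivative of $m_r$ is $\int\phi_r'\sum_{i\in I}\la^iw^i$. By \eqref{W},
\[
\sum_{i\in I}\la^iw^i=\p_x\big(W_I(u^n)\big)+O\big(|\la_I|\,|\p_tu^n_J|\big).
\]
We have $|\phi_r'|\le2/r$ and $\phi_r''=2r^{-2}\mathbf 1_{(-r,r)}-4r^{-1}\delta_0$. Integrating and letting $n\to\infty$ gives \eqref{A}. The derivative of $m_r$ is also at most $4\,\overline{|\p_tu^n_I|}$. So Lemma \ref{tv} gives \eqref{B}, and it gives \eqref{C} directly.

\step{Step 3 (Growth is controlled by the gaps)}
Let $F=\{t\in\mathcal T:z(t)=0\}$. We claim that, for $t_1<t_2$ in $F$,
\begin{equation}\label{gap}
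m(t_2)-m(t_1)\le C\nu\big((t_1,t_2)\setminus F\big).
\end{equation}
Let $G=(a,b)$ be a \emph{gap}, that is, a component of $(t_1,t_2)\setminus F$. By \eqref{C}, $|z|\le C\nu(G)$ on $G$. If there is a time in $[a+h,b-h]$ at which $\overline W\le W(\cdot,0)$, let $a'$ be the first one and set $G'=[a',b-h]$. Otherwise set $G'=\emptyset$. Only finitely many $G'$ are non-empty.

On each $G'$ we use \eqref{B}. By \eqref{W}, $\overline{|\Lambda_I|}(a')\le C\overline W(a')^{1/2}\le C|z(a')|$. So $m_r$ increases by at most $C\nu(G)$ across $G'$.

On the rest of $[t_1,t_2]$ we use \eqref{A}. The integrand is non-positive on $F$. On $G\setminus G'$ it is non-positive except within distance $h$ of the endpoints of $G$, where it is at most $C\nu(G)^2$. The integral terms therefore add up to at most
\[
\frac{8h}{r}\sum_GC\nu(G)^2\le C\sum_G\nu(G).
\]
Since the components of $u_J$ are bounded and monotone in $t$, the last terms of \eqref{A} add up to at most $C\sup_{[t_1,t_2]\times[-r,r]}|\Lambda_I|$. As $r\to0$, this tends to $C\sup_{[t_1,t_2]}|z|\le C\sum_G\nu(G)$. This proves \eqref{gap}.

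\step{Step 4 (Conclusion)}
At times in $\mathcal T\setminus F$, fewer than $|I|$ velocities vanish at $x=0$. By the induction hypothesis, $m$ is non-increasing on each component of $\mathcal T\setminus F$. This extends to the left endpoint by upper semicontinuity. It extends to a right endpoint $b\in F$ because \eqref{B} gives $m(b)-m(s)\le C|z(s)|+C\nu([s,b])$, which tends to $0$ as $s\uparrow b$.

Now let $t_1<t_2$ in $F$. Remove finitely many gaps, across which $m$ does not increase, and apply \eqref{gap} on the remaining intervals. Then $m(t_2)-m(t_1)$ is at most $C$ times the $\nu$-measure of the gaps not removed, which can be made arbitrarily small. So $m$ is non-increasing on $F$, and hence on $\mathcal T$. This completes the induction and proves (ii).

Finally, if $u_0$ is continuous, then $u(t,\cdot)$ is continuous for every $t$. Inequality \eqref{speed} passes to the limit and gives joint continuity. \qed

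\section{Counterexamples}\label{s5}

\subsection{Proof of Theorem \ref{th3}}

In this example, a singularity of $u^2$ is held at $x=0$ by a third wave, and it compresses $u^1$ into a jump. Subscripts denote partial derivatives.

\step{Step 1 (The system)}
For $|a|\le1/6$ and $0\le\beta\le\beta_0$, let $p=1+3a$ and
\[
E=e^{-p/\beta},\qquad T=-a-E_\beta,\qquad X=E-\beta E_\beta,\qquad\mu=X_a/T_a .
\]
The function $E$ is smooth and vanishes to infinite order at $\beta=0$. We write $O(\beta)$ for $\beta$ times a smooth function, and take $\beta_0$ small. We have $X_\beta=\beta T_\beta$, and
\begin{gather*}
E_\beta=p\beta^{-2}E,\qquad T_\beta=-E_{\beta\beta}=-p^2\beta^{-4}E\,(1+O(\beta)),\qquad T_a=-1+O(\beta),\\
X=-\beta E_\beta(1-\beta/p),\qquad X_a=3E_\beta(1-2\beta/p),\qquad\mu=-3E_\beta(1+O(\beta)).
\end{gather*}
Set $R=\mu-2(a+T+X)$. Then $R=-E_\beta(1+O(\beta))$, so $R_\beta=-E_{\beta\beta}(1+O(\beta))\le0$ and $|R_a|\le1$. On $U=[-\frac16,\frac16]\times[-\beta_0,0]\times[-1,1]$, define
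\[
\la^1=-u^2,\qquad\la^2=2(u^1+u^3)+R(u^1,-u^2),\qquad\la^3=-1 .
\]
Then $Q_0=(1+R_a)\xi_1\xi_2-R_\beta\,\xi_2^2+2\xi_2\xi_3$. So $(H1)$ and $(H2)$ hold.

\step{Step 2 (A solution for $x<0$)}
For $0\le t\le1/12$, the equation $T(a,\beta)=t$ defines a smooth function $a(t,\beta)$, with $a(t,0)=-t$. Let $Y(t,\beta)=X(a(t,\beta),\beta)$. Then $Y(t,0)=0$ and, for $\beta>0$,
\[
a_\beta=-T_\beta/T_a<0,\qquad Y_\beta=T_\beta(\beta-\mu)<0,\qquad Y_t=\mu<0 .
\]
Hence the formula
\[
\bar u(t,x)=\big(a(t,\beta),\,-\beta,\,x+t\big)\qquad\mbox{at }x=Y(t,\beta)
\]
defines a smooth function on $\{Y(t,\beta_0)\le x<0\}$, non-decreasing in $x$. It solves the system. Indeed, the curves $a=\mathrm{const}$ have speed $X_\beta/T_\beta=\beta=\la^1(\bar u)$, and the curves $\beta=\mathrm{const}$ have speed $\mu=\la^2(\bar u)$. Moreover $\bar u(t,0-)=(-t,0,t)$.

\step{Step 3 (The datum)}
Let $\rho=-Y(0,\beta_0)$. Take $(u_0^1,u_0^2)=(\bar u^1,\bar u^2)(0,\cdot)$ on $[-\rho,0)$, extended continuously by constants. Both components vanish for $x\ge0$. Take $u_0^3(x)=\max(-1,\min(x,1))$. As $x=Y(0,\beta)\uparrow0$, we have $|x|\sim E/\beta$, so $\beta\sim1/\ln(1/|x|)$. Therefore
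\[
\p_xu_0^1=\frac{a_\beta}{Y_\beta}\sim\ln\frac1{|x|},\qquad\p_xu_0^2=\frac1{|Y_\beta|}\sim\frac1{|x|\ln^2|x|} .
\]
Away from the origin, $\p_xu_0$ is bounded and has bounded support. The stated properties of $u_0$ follow.

\step{Step 4 (Non-existence)}
Suppose that $u$ is a continuous solution on $[0,t_1]\times\R$. We may assume $t_1\le\min(1/12,\rho/(2M_0+2))$. Clearly $u^3(t,x)=u_0^3(x+t)$. For small $\beta_1>0$, we apply Lemma \ref{ws} with
\[
\ell_-(t)=-\rho+(M_0+1)t,\qquad\ell_+(t)=Y\big(t,\beta_1(1+t)\big).
\]
Its hypotheses hold, because $u^3=\bar u^3$ in $\Omega$ and $\ell_+'=\mu+\beta_1Y_\beta<\la^2(\bar u)<\la^1(\bar u)$ on the right boundary. Letting $\beta_1\to0$, we get $u=\bar u$ for $-\rho/2\le x<0$.

By continuity, $u^1(t,0)=-t$ and $u^2(t,0)=0$. Since $u^2$ is non-decreasing and non-positive, it vanishes for $x\ge0$. So $\la^1=0$ there, and $u^1=0$ for $x>0$. Thus $u^1$ is discontinuous at $x=0$ for every $t>0$, a contradiction. \qed

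\subsection{Proof of Theorem \ref{th4}}

All the data and solutions below satisfy $u^2(t,x)=-u^1(t,-x)$. We first construct them for $t\le1$.

\step{Step 1 (The case $\theta=0$)}
For $0\le a\le1$, let
\[
\varphi(a)=\frac1{\ln(e/a)},\qquad X(a)=\int_0^as\varphi'(s)\,ds=\int_0^a\frac{ds}{\ln^2(e/s)} .
\]
Let $u_0^1=X^{-1}$ on $[0,X(1)]$, extended by constants. Then
\[
\int_\R(\p_xu^1_0)^q\,dx=\int_0^1\ln^{2q-2}(e/a)\,da<+\infty\qquad\mbox{for all }q<\infty .
\]
Since $u_0^2=0$ for $x\ge0$ and $u_0^1=0$ for $x\le0$, the datum is a stationary solution.

For $0<t\le1$, let $a_t=\varphi^{-1}(t)$. We set $u=u_0$ for $|x|\ge X(a_t)$. For $|x|\le X(a_t)$ we set $u=(a,-b)$, where $a,b\ge0$ are determined by
\[
t=\varphi(a)+\varphi(b),\qquad x=X(a)-X(b).
\]
At fixed $t$, the variable $b$ decreases as $a$ increases, and $dx=(a+b)\varphi'(a)\,da$. So $u$ is well defined, non-decreasing in $x$, and continuous across $|x|=X(a_t)$. The curves $a=\mathrm{const}$ have speed $-b=u^2$, and the curves $b=\mathrm{const}$ have speed $a=u^1$. Hence $u$ is a solution, and it differs from $u_0$ because $u^1(t,0)>0$.

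Since $\varphi'\ge e/4$ and $a+b\ge\varphi^{-1}(t/2)$, this solution is Lipschitz for $t\ge s>0$. In the central region $\p_xu^1\le\ln^2(e/a)$, so the integral of $(\p_xu^1)^2$ over this region is at most $\int_0^{a_t}\ln^2(e/a)\,da$. Thus $\p_xu(t)\to\p_xu_0$ in $L^2$ as $t\to0$. Staying at $u_0$ until an arbitrary time, and then following $u$, gives a continuum of solutions.

\step{Step 2 (The case $0<\theta<1$)}
Let $\gamma=\frac{1-\theta}2$, $\alpha=\frac{1-\theta}{1+\theta}$ and $u_0^1(x)=\min(x_+^\gamma,1)$. A first solution $\bar u$ consists of two separate rarefaction waves. We set $\bar u^1=0$ for $x\le0$, $\bar u^1=1$ for $x\ge1+\theta t$, and in between
\[
x=(\bar u^1)^{1/\gamma}+\theta t\,\bar u^1 .
\]
For a second solution, let $a(t)=(\gamma t)^\alpha$ and $\ell(t)=\frac{1+\theta}2\,t\,a(t)$. We set $u=\bar u$ for $|x|\ge\ell(t)$, and
\[
u^1=\frac x{(1+\theta)t}+\frac{a(t)}2,\qquad u^2=\frac x{(1+\theta)t}-\frac{a(t)}2\qquad\mbox{for }|x|\le\ell(t).
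\]
In the central region $\la^1=x/t-\gamma a$, so
\[
\p_tu^1+\la^1\p_xu^1=\frac at\Big(\frac\alpha2-\frac\gamma{1+\theta}\Big)=0 .
\]
The second equation follows by symmetry. At $x=\ell(t)$ the formula gives $(a,0)$. This equals $\bar u$, because $a^{1/\gamma}+\theta ta=(\gamma+\theta)ta=\ell$. So $u$ is a continuous solution, and $u^1(t,0)>0=\bar u^1(t,0)$.

Both solutions are Lipschitz for $t\ge s>0$ and satisfy $|\p_xu|\le C|x|^{\gamma-1}$. By dominated convergence, $\p_xu(t)\to\p_xu_0$ in $L^q$ for some $q>1$ as $t\to0$.

\step{Step 3 (Continuation and entropy)}
The Jacobian matrix $A$ has non-negative entries. For the viscous system \eqref{visc}, this gives
\[
\p_tw^i+\la^i\p_xw^i-\e\p_{xx}w^i=-w^i(Aw)^i\le0 .
\]
By the maximum principle, Lipschitz data therefore have global Lipschitz solutions. We use this to continue the above solutions beyond $t=1$.

For a Lipschitz solution, $w^i=\p_xu^i$ is a bounded solution of a continuity equation with Lipschitz velocity. The chain rule of \cite{DL} gives
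\[
\frac d{dt}\int f(w^i)=-\int\big(w^if'(w^i)-f(w^i)\big)\,\p_x(\la^i(u)).
\]
Since $|wf'(w)-f(w)-w|\le1/e$, this yields \eqref{ent} between two positive times. The gradients have bounded support and converge in some $L^q$, $q>1$, so we can let the first time tend to $0$. For the stationary solution \eqref{ent} is trivial, since $Q_0=2w^1w^2=0$. Finally, \eqref{est} follows from \eqref{ent}, \eqref{mod} and \eqref{speed}. \qed

\begin{rem}[\bf The tame estimate does not restore uniqueness]
The uniqueness theorem of \cite{EM2} for strictly hyperbolic systems concerns solutions that satisfy a local comparison with frozen coefficients; see \cite[Definition 1.1]{MM}. Every continuous solution in our sense satisfies it. Indeed, let $\vartheta$ be the variation of $u(\tau,\cdot)$ on an interval. In the triangle of determinacy of this interval, the characteristics of Lemma \ref{char} deviate from the frozen ones by at most $M_1\vartheta h$ in time $h$. The $L^1$ error is therefore at most $2M_1\vartheta^2h$. So Theorem \ref{th4} also shows that strict hyperbolicity cannot be replaced by $(H2)$ in that uniqueness theorem.
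\end{rem}

\end{document}
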